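\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Minimal control time for Kolmogorov-type equations with a Morse velocity profile}
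\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the null controllability of $\partial_t+b(y)\partial_x-\partial_y^2$ on $\T\times I$, where $I$ is a bounded interval and $b$ is a Morse function. The control acts on an open set which meets every segment $\{x\}\times I$. Except for grazing configurations, we compute the minimal time: it is obtained by adding a transport time along a critical line of $b$ and a tunneling time from this line to the control region. The formula is exact for every union of horizontal strips. For $b=y^2$ and the strip $a<y<a'$, $a>0$, it shows that Beauchard's lower bound $a^2/2$ is the minimal time. We also find the critical time for boundary observation, which Dardé and Royer had located between two bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $\T=\R/2\pi\Z$, $I=(\ell_-,\ell_+)$ and $\Omega=\T\times I$. Given a real function $b$ and an open set $\omega\subset\Omega$, consider
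\begin{equation}\label{eq:K}
\partial_tu+b(y)\partial_xu-\partial_y^2u=\mathbf 1_\omega f,\qquad u|_{y=\ell_\pm}=0,\qquad u|_{t=0}=u_0 .
\end{equation}
This equation is \emph{null controllable in time $T$} if, for every $u_0\in L^2(\Omega)$, some $f\in L^2((0,T)\times\Omega)$ gives $u(T)=0$. The infimum of these times is denoted by $T_{\min}(\omega)\in[0,+\infty]$.

Beauchard \cite{B14} discovered that, in contrast with the heat equation, $T_{\min}(\omega)$ can be positive and finite. For $b=y^2$, $I=(-1,1)$ and $\omega=\T\times(a,a')$ with $0<a<a'<1$, one has $a^2/2\leq T_{\min}(\omega)<\infty$; see also \cite{BHHR}. Dardé and Royer \cite{DR} then considered $b=q^2$, with $q(0)=0$ and $q'>0$, and an observation through the whole boundary. They proved that the critical time lies between the smaller and the larger of the two numbers
\begin{equation}\label{eq:DR}
\frac1{q'(0)}\int_{\ell_-}^0|q(s)|\,ds\quad\text{and}\quad\frac1{q'(0)}\int_0^{\ell_+}q(s)\,ds .
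\end{equation}
This determines it in symmetric settings. To our knowledge, the exact time has remained unknown otherwise, even for Beauchard's single strip. What is its value? And which geometric condition replaces it when $\omega$ is not a strip, or when $b$ has several critical points?

We answer these questions under the following assumption, in force throughout:
\[
b\in C^2(\overline I;\R),\qquad b'(\ell_\pm)\neq0,\qquad\text{the critical points of $b$ are non-degenerate.}
\]
The critical points $y_1,\dots,y_J$ are called the \emph{wells}, be they minima or maxima. Set
\begin{equation}\label{eq:tau}
c_j:=b(y_j),\qquad a_j:=\sqrt{\frac{|b''(y_j)|}2},\qquad \tau_j(y):=\frac1{a_j}\left|\int_{y_j}^y\sqrt{|b(s)-c_j|}\,ds\right| .
\end{equation}
For $E\subset\overline\Omega$, define
\begin{equation}\label{eq:Tstar}
T_*(E):=\max_{1\leq j\leq J}\ \sup_{x\in\T}\ \inf\big\{s+\tau_j(y)\ :\ s\geq0,\ (x-c_js,y)\in E\big\},
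\end{equation}
with $\inf\emptyset=+\infty$, and $T_*(E):=0$ if $J=0$. In words, one follows a critical line during a time $s$, and then tunnels to $E$ in a time $\tau_j(y)$.

\begin{theorem}\label{thm:main}
Let $\omega\subset\Omega$ be open and let $T>0$.
\begin{enumerate}[\rm (i)]
\item If $T<T_*(\overline\omega)$, then \eqref{eq:K} is not null controllable in time $T$.
\item If $T>T_*(\omega)$ and
\begin{equation}\label{eq:H}
\omega\cap(\{x\}\times I)\neq\emptyset\qquad\text{for all }x\in\T,
\end{equation}
then \eqref{eq:K} is null controllable in time $T$.
\end{enumerate}
\end{theorem}

Evaluating \eqref{eq:Tstar} gives at once the following.

\begin{corollary}\label{cor:main}\
\begin{enumerate}[\rm (i)]
\item For every non-empty open set $Y\subset I$,
\[
T_{\min}(\T\times Y)=\max_{j}\,\inf_{y\in Y}\tau_j(y).
\]
In particular, $T_{\min}=a^2/2$ in Beauchard's example.
\item Let $0\in I$ and $b=q^2$, where $q\in C^2(\overline I)$, $q(0)=0$ and $q'>0$ on $\overline I$. Let $\tau(y):=q'(0)^{-1}\int_0^yq$. Then, for every open set $\omega\subset\Omega$,
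\[
\sup_{x\in\T}\,\inf\{\tau(y):(x,y)\in\overline\omega\}\leq T_{\min}(\omega)\leq\sup_{x\in\T}\,\inf\{\tau(y):(x,y)\in\omega\}.
\]
The two bounds agree if, for instance, $\omega=\{g_1(x)<y<g_2(x)\}$ with $g_1<g_2$ continuous.
\end{enumerate}
\end{corollary}

Our second result concerns boundary observation.

\begin{theorem}\label{thm:bdry}
Let $\Gamma$ be a non-empty subset of $\{\ell_-,\ell_+\}$ and let $T_\Gamma:=\max_j\min_{\ell\in\Gamma}\tau_j(\ell)$. Consider the inequality
\begin{equation}\label{eq:bobs}
\|v(T)\|_{L^2(\Omega)}^2\leq C\sum_{\ell\in\Gamma}\int_0^T\!\!\int_\T|\partial_yv(t,x,\ell)|^2\,dx\,dt,
\end{equation}
for solutions of \eqref{eq:K} with $f=0$ whose initial data are trigonometric polynomials in $x$ with coefficients in $H^2\cap H^1_0(I)$. If $T>T_\Gamma$, it holds with $C$ independent of $v$. If $0<T<T_\Gamma$, there is no such $C$.
\end{theorem}

Thus the critical time of \cite{DR} is always the smaller of the two numbers \eqref{eq:DR}. If only one side is observed, it is the number attached to that side.

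\begin{remark}[Comments on Theorem \ref{thm:main}]\
\begin{enumerate}[\rm (i)]
\item The equality $T_*(\omega)=T_*(\overline\omega)$ is the typical situation. If $\omega_r$ is the open $r$-neighborhood in $\Omega$ of a given set, then $T_*(\omega_{r'})\leq T_*(\overline{\omega_r})\leq T_*(\omega_r)$ for $r<r'$. By monotonicity, equality holds for all but countably many $r$. We do not decide the remaining (grazing) cases, nor what happens at $T=T_{\min}(\omega)$.
\item Transport and tunneling compete. Take $b=c+y^2$ on $(-1,1)$ with $c\neq0$, and $\omega=(\T\times(a,1))\cup(X\times I)$, where $0<a<1$ and $X$ is an open arc. Then $T_{\min}(\omega)=\min\big(a^2/2,(2\pi-|X|)/|c|\big)$.
\item If some $c_j$ vanishes, then $T_*(\omega)<\infty$ implies \eqref{eq:H}, so this assumption costs nothing. In general it cannot be dropped. For $b=y$ one has $T_*=0$, but the finite speed of propagation in $x$ forbids fast controls from a set which avoids a vertical band.
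\item Critical values may coincide. Suppose that $b\geq0$ is a symmetric double well vanishing at $y_1<y_2$. To the right of both wells, $\tau_1=\tau_2+S/a_1$, where $S=\int_{y_1}^{y_2}\sqrt b$ is the action which governs the eigenvalue gap in \cite{AFHR}.
\end{enumerate}
\end{remark}

\subsection{Context and motivation}

The control of the Kolmogorov equation with $b=y$ was studied in \cite{BZ,B14,LRM}. For $b=y^\gamma$ and a strip at positive distance from $\{y=0\}$, null controllability holds in any time if $\gamma=1$, holds only in large time if $\gamma=2$, and fails for higher powers \cite{B14,BHHR}. On the basis of a toy model, Beauchard, Helffer, Henry and Robbiano \cite{BHHR} suggested that a geometric control condition should be needed. Koenig \cite{Ko} confirmed this for $b=y^2$: the equation is never null controllable if $\omega$ avoids a vertical band. Theorem \ref{thm:main} identifies the condition, and part (i) contains Koenig's result on $\T\times I$.

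More is known for the Baouendi--Grushin equation, whose Fourier components are selfadjoint; see \cite{BDE,DKR} and the recent work \cite{Va}. The Fourier components of \eqref{eq:K} are instead
\[
L_n:=-\partial_y^2+inb=nP(h),\qquad P(h):=-h^2\partial_y^2+ib,\qquad h=n^{-1/2}\quad(n\geq1).
\]
For the spectral theory of such operators we refer to \cite{He,ABM}. Since $b$ is only $C^2$ here, we prove the facts that we need.

Our starting point is the paper of Averseng, Frantz, Hérau and Raymond \cite{AFHR} on tunneling for $-h^2\partial_y^2+e^{i\alpha}V$, $V\geq0$. Their key observation is that multiplication by $e^{-i\alpha/2}$ makes the conjugated operator coercive for all weights up to $\cos(\alpha/2)$ times the Agmon distance. They combine it with sealed wells and Riesz projectors, in place of the spectral theorem. We apply this scheme with $V=|b-c_j|$ and $\alpha=\pm\pi/2$, where the sign now changes from one interval to the next. For eigenfunctions of a single well and $\alpha=\pi/2$, Agmon estimates already appear in \cite{BHHR,DR}.

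The upper bounds of \cite{B14,DR} come from Carleman estimates. We construct the control directly, by solving the equation as a Cauchy problem in $y$ with Gevrey data. For the heat equation this device goes back to Jones \cite{Jo} and Littman \cite{Li}, and it underlies the flatness approach \cite{MRR}. The main point of this paper is that its cost can be computed exactly, and that it is the Agmon weight of \cite{AFHR}.

\subsection{Outline of the proofs}

Set
\begin{equation}\label{eq:dj}
\gamma_j:=\frac{a_j}{\sqrt2},\qquad d_j(y):=\gamma_j\tau_j(y)=\frac1{\sqrt2}\left|\int_{y_j}^y\sqrt{|b-c_j|}\right| .
\end{equation}
At frequency $n$, the slowest mode of the well $y_j$ has size $e^{-\sqrt n(\gamma_jt+d_j(y))}$. Reaching it from the level $y$ costs $e^{\sqrt n\,d_j(y)}$, which is affordable as soon as $t>\tau_j(y)$.
\begin{itemize}
\item[---] In Section \ref{sec:res}, we bound the resolvent of $P(h)$ for $\Re z=O(h)$, with and without Agmon weights.
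\item[---] In Section \ref{sec:packets}, we split a solution into a very regular remainder and finitely many wave packets. Each packet sits in one well and travels with the velocity $c_j$.
\item[---] In Section \ref{sec:side}, we move a source term vertically into $\omega$, without changing its support in $(t,x)$, and we estimate the cost.
\item[---] Section \ref{sec:time} contains the proofs of the theorems. For the lower bound, we exhibit a packet that $\omega$ sees too faintly, in the spirit of \cite{Ko}. For the upper bound, each packet is removed at its own time and place.
\end{itemize}

\subsection{Notation}

We write $\|\cdot\|$ for the norm of $L^2(I)$ and for operator norms, and $\|u\|_{H^1_h}:=\|u\|+\|hu'\|$. The operators $L_n$ and $P(h)$ have domain $\mathcal D:=H^2\cap H^1_0(I)$ and compact resolvent. The Fourier coefficients in $x$ of a function $g$ are denoted by $g_n$. The solution of \eqref{eq:K} is
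\[
u(t)=S(t)u_0+\int_0^tS(t-s)\mathbf 1_\omega f(s)\,ds,\qquad (S(t)g)_n:=e^{-tL_n}g_n .
\]
The adjoint semigroup $S(t)^*$ is obtained by changing $b$ into $-b$, which leaves $a_j$, $\tau_j$ and $d_j$ unchanged.

For $F\in L^2(\R\times\Omega)$, $\widehat F(\zeta,y)$ is the Fourier transform in $(t,x)$, with $\zeta=(\sigma,n)\in\R\times\Z$. Given a real function $p(\zeta,y)$, we write $F\in\mathcal H(p)$ if $e^p\widehat F\in L^2(\R\times\Z\times I)$.

A \emph{cutoff} is a compactly supported function on $\R$, $\T$ or $\R\times\T$ such that $|\partial^\beta\chi|\leq C^{|\beta|+1}|\beta|!^{10/9}$ for all $\beta$. Partitions of unity can be made of cutoffs, and their Fourier transforms satisfy
\begin{equation}\label{eq:gevrey}
|\widehat\chi(\zeta)|\leq Ce^{-|\zeta|^{9/10}/C}.
\end{equation}
The letter $C$ stands for constants independent of $h$ and of the frequencies. The circle of center $z$ and radius $r$ is $\mathscr C(z,r)$.

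\section{Resolvent of the Fourier components}\label{sec:res}

\subsection{Location of the spectrum}

The equation $-w''+\frac i2b''(y_j)Y^2w=\mu w$ has a non-zero solution in $L^2(\R)$ exactly when $\mu$ belongs to
\[
\Lambda_j:=\big\{(2k-1)a_je^{\pm i\pi/4}:k\geq1\big\},\qquad\pm=\sgn b''(y_j),
\]
see \cite[Section 14.5]{Da}. The first element of $\Lambda_j$ has real part $\gamma_j$.

We allow some wells to be sealed. Let $\Sigma\geq0$ be continuous on $\overline I$. Assume that, for each $j$, either $\Sigma(y_j)>0$, or $\Sigma$ vanishes near $y_j$. In the second case, the well is called \emph{open}.

\begin{proposition}[Resolvent bound]\label{prop:res}
Let $K,\eps>0$. There exist $C,h_0>0$ with the following property. If $h\in(0,h_0)$ and
\begin{equation}\label{eq:z}
\Re z\leq Kh,\qquad|z-ic_j-h\mu|\geq\eps h\quad\text{for all open wells $y_j$ and all }\mu\in\Lambda_j,
\end{equation}
then $P(h)+\Sigma-z$ is invertible, and
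\[
h\|u\|+h^{1/2}\|hu'\|\leq C\|(P(h)+\Sigma-z)u\|,\qquad u\in\mathcal D .
\]
\end{proposition}

\begin{proof}
Let $F:=(P(h)+\Sigma-z)u$. We have
\begin{equation}\label{eq:real}
\|hu'\|^2+\int\Sigma|u|^2=\Re z\,\|u\|^2+\Re\langle F,u\rangle ,
\end{equation}
so it is enough to prove that $h\|u\|\leq C\|F\|$. If this fails, there are $h\to0$, $z$ satisfying \eqref{eq:z} and $u$ with $\|u\|=1$ and $\|F\|=o(h)$. By \eqref{eq:real},
\[
\Re z=O(h),\qquad\int\Sigma|u|^2\leq Ch,\qquad\|u'\|\leq Ch^{-1/2},\qquad\|u\|_\infty^2\leq2\|u\|\|u'\|\leq Ch^{-1/2}.
\]
Let $\beta:=\Im z$. The set $Z:=\{b=\beta\}$ has at most $J+1$ points. For $\delta\in(0,1)$, we use a multiplier of the kind found in \cite{CZG}:
\[
\chi:=\sgn(b-\beta)\min\left(1,\frac{\dist(\cdot,Z)}{\delta\sqrt h}\right).
\]
It is Lipschitz, with $|\chi'|\leq(\delta\sqrt h)^{-1}$. The imaginary part of $\langle F,\chi u\rangle$ gives
\begin{equation}\label{eq:imag}
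\int|\chi|\,|b-\beta|\,|u|^2\leq\|F\|+h^2\|\chi'\|_\infty\|u'\|\leq Ch/\delta .
\end{equation}
Consider the sets
\begin{gather*}
E_1:=\{\dist(\cdot,Z)<\delta\sqrt h\},\qquad E_2:=\{|b-\beta|>h/\delta^2\}\setminus E_1,\\
E_3:=\{|b-\beta|\leq h/\delta^2\}\cap\{|y-y_j|\geq\sqrt h/\delta^3\text{ for all }j\}.
\end{gather*}
For $h$ small, $|b'|\geq\sqrt h/(C\delta^3)$ on $E_3$. Since $b$ has $J+1$ intervals of monotonicity, $|E_1|+|E_3|\leq C\delta\sqrt h$. By the $L^\infty$ bound and \eqref{eq:imag}, the integral of $|u|^2$ over $E_1\cup E_2\cup E_3$ is at most $C\delta$, with $C$ independent of $\delta$.

Fix $\delta$ with $C\delta<\frac12$. If $J=0$, this is already a contradiction. Otherwise, along a subsequence and for some $j$, the set
\[
\{|y-y_j|<\sqrt h/\delta^3\}\cap\{|b-\beta|\leq h/\delta^2\}
\]
carries a mass at least $1/(2J)$. Hence $\beta-c_j=O(h)$. Moreover the well $y_j$ is open, since $\int\Sigma|u|^2\to0$. The functions $h^{1/4}u(y_j+\sqrt hY)$ are bounded in $H^1$. Along a further subsequence, they converge locally uniformly to some $w\in L^2(\R)\setminus\{0\}$, and $(z-ic_j)/h\to\mu$. In the limit, $-w''+\frac i2b''(y_j)Y^2w=\mu w$. Thus $\mu\in\Lambda_j$, which contradicts \eqref{eq:z}.
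\end{proof}

\subsection{Weighted estimates}

In this paragraph $\Sigma=0$.

\begin{proposition}[Agmon estimate for the resolvent]\label{prop:agmon}
Let $c\in\R$ and let $\Phi\in C^\infty(\overline I;\R)$ satisfy $2\Phi'^2<|b-c|$ on $\supp\Phi'$. Let $K,\eps>0$. For $h$ small and all $z$ satisfying \eqref{eq:z} and $|z-ic|\leq Kh$,
\[
\big\|e^{\Phi/h}(P(h)-z)^{-1}e^{-\Phi/h}\big\|\leq Ch^{-1},\qquad\big\|(b-c)(P(h)-z)^{-1}\big\|\leq Ch^{-1/4}.
\]
\end{proposition}

\begin{proof}
Let $P^\Phi:=e^{\Phi/h}P(h)e^{-\Phi/h}$. The finite set $Z:=\{b=c\}$ is disjoint from $\supp\Phi'$. Choose smooth functions $\rho_0,\rho_1$ on $\overline I$ as follows: $\rho_0=1$ near $Z$ and $\rho_0=0$ near $\supp\Phi'$, while $\rho_1=0$ near $Z$ and $\rho_1=1$ near $\supp(1-\rho_0)$.

Let $w\in\mathcal D$ be supported in $\supp\rho_1$ and in a single component of $\overline I\setminus Z$, on which $\pm(b-c)>0$. As in \cite[Proposition 2.2]{AFHR}, we rotate by half the argument of the potential. For $\nu\in(0,1)$,
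\begin{align*}
\sqrt2\,\Re\big(e^{\mp i\pi/4}\langle(P^\Phi-ic)w,w\rangle\big)
&=\|hw'\|^2+\int\big(|b-c|-\Phi'^2\big)|w|^2\pm2\,\Im\langle hw',\Phi'w\rangle\\
&\geq\nu\|hw'\|^2+\int\Big(|b-c|-\frac{2-\nu}{1-\nu}\Phi'^2\Big)|w|^2 .
\end{align*}
Since $|b-c|-2\Phi'^2$ has a positive minimum on $\supp\rho_1$, the right-hand side is at least $\|w\|_{H^1_h}^2/C$ for $\nu$ small. As $z-ic=O(h)$, we get $\|w\|_{H^1_h}\leq C\|(P^\Phi-z)w\|$.

Now let $u\in\mathcal D$ and $F:=(P^\Phi-z)u$. We apply the last bound to $\rho_1u$ on each component. We apply Proposition \ref{prop:res} to $\rho_0u$, on whose support $P^\Phi=P(h)$. The commutators of $P^\Phi$ with $\rho_0$ and $\rho_1$ are $O(h)$ from $H^1_h$ to $L^2$, and $\rho_1=1$ near $\supp\rho_0'$. Therefore
\[
\|\rho_1u\|_{H^1_h}\leq C\big(\|F\|+h\|u\|_{H^1_h}\big),\qquad h\|\rho_0u\|_{H^1_h}\leq C\big(\|F\|+h\|\rho_1u\|_{H^1_h}\big).
\]
Writing $u=\rho_0u+(1-\rho_0)\rho_1u$, we find $\|u\|_{H^1_h}\leq Ch^{-1}\|F\|+Ch\|u\|_{H^1_h}$. This proves the first estimate.

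For the second, let $F:=(P(h)-z)u$. By Proposition \ref{prop:res}, $\|(P(h)-ic)u\|\leq C\|F\|$ and $h^2\|u'\|\|u\|\leq Ch^{-1/2}\|F\|^2$. It remains to use the identity
\[
\|(b-c)u\|^2=\Im\langle(P(h)-ic)u,(b-c)u\rangle-h^2\,\Im\int b'u'\overline u .\qedhere
\]
\end{proof}

\section{Riesz projectors and wave packets}\label{sec:packets}

From now on, $T>0$ is fixed.

\subsection{Clusters of eigenvalues}

\begin{definition}
A \emph{cluster} is a pair $(c,\mu)$ such that $\mathcal J(c,\mu):=\{j:c_j=c,\ \mu\in\Lambda_j\}$ is not empty.
\end{definition}

Fix a cluster. Choose $r>0$ such that $4r$ is smaller than $\Re\mu$ and than the distance from $\mu$ to the other points of $\bigcup_j\Lambda_j$. By Proposition \ref{prop:res}, for each $\eps\in(0,r]$ and $n$ large,
\begin{equation}\label{eq:annulus}
\|(\lambda-L_n+inc)^{-1}\|\leq C_\eps n^{-1/2}\qquad\text{if}\quad\eps\sqrt n\leq|\lambda-\mu\sqrt n|\leq2r\sqrt n .
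\end{equation}
We fix $n_0$ large and set, for $t\in\R$,
\begin{equation}\label{eq:U}
U(t,n):=\frac1{2\pi i}\int_{\mathscr C(\mu\sqrt n,r\sqrt n)}e^{-t\lambda}(\lambda-L_n+inc)^{-1}\,d\lambda\qquad(n\geq n_0),
\end{equation}
and $U(t,n):=0$ for $n<n_0$. Then $\Pi(n):=U(0,n)$ is a Riesz projector, and $U(t,n)U(t',n)=U(t+t',n)$. For $t\geq0$, we have $\|U(t,n)\|\leq C$ and $e^{-tL_n}\Pi(n)=e^{-inct}U(t,n)$.

\begin{proposition}\label{prop:U}
Let $\eps,\delta>0$, with $\delta$ small, and let $\kappa_j$ be the indicator function of $\{|y-y_j|<\delta\}$.
\begin{enumerate}[\rm (i)]
\item Let $\Phi=0$, or $\Phi=d_j$ with $j\in\mathcal J(c,\mu)$. For all $|t|\leq T$, $k\geq0$ and $n\geq n_0$,
\[
\big\|e^{\sqrt n\,\Phi}\,\partial_t^kU(t,n)\,e^{-\sqrt n\,\Phi}\big\|\leq C_\eps\big((|\mu|+r)\sqrt n\big)^ke^{\sqrt n(\eps-t\Re\mu)} .
\]
\item For $n$ large and $\phi\in L^2(I)$, there is $\widetilde\phi$ such that $\|\widetilde\phi\|\leq C\|\phi\|$ and
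\[
\Pi(n)\phi=\sum_{j\in\mathcal J(c,\mu)}\Pi(n)\kappa_j\widetilde\phi .
\]
\item If $c=c_j$ and $\mu$ is the first element of $\Lambda_j$, there are unit vectors $\varphi_n=\kappa_j\varphi_n$ such that $\|\Pi(n)\varphi_n\|\to1$.
\item For $k$ large and $t\geq0$, the map $n\mapsto U(t,n)$ agrees, at the integers of the disk $|n-k|\leq k^{3/4}$, with a holomorphic function on this disk. Its norm is bounded independently of $k$ and $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The function $d_j$ is a uniform limit of weights allowed in Proposition \ref{prop:agmon}. Indeed, it suffices to multiply $d_j'$ by a constant slightly less than $1$, to cut it off near $\{b=c\}$, and to smooth it. Choose such a weight within $\eps/4$ of $\Phi$. For $n$ large, \eqref{eq:annulus} lets us shrink the radius in \eqref{eq:U} to $\min(r,\eps/2T)\sqrt n$. Proposition \ref{prop:agmon} then gives the estimate. The finitely many remaining $n$ only affect $C_\eps$.

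(ii) Let $\kappa:=\sum_{j\in\mathcal J(c,\mu)}\kappa_j$. Let $\rho$ be smooth, equal to $1$ on $\supp(1-\kappa)$, and zero near the wells of $\mathcal J(c,\mu)$. Seal exactly these wells, by a function $\Sigma$ with $\rho\Sigma=0$. By Proposition \ref{prop:res}, $R^\sharp(z):=(P(h)+\Sigma-z)^{-1}$ is holomorphic and $O(h^{-1})$ in the whole disk $|z-ic-h\mu|\leq rh$. On the boundary of this disk,
\[
\rho(P(h)-z)^{-1}=R^\sharp(z)\rho+R^\sharp(z)[P(h),\rho](P(h)-z)^{-1},
\]
and $[P(h),\rho](P(h)-z)^{-1}=O(h^{1/2})$. Integrating over the circle, we get $\|(1-\kappa)\Pi(n)\|\leq Ch^{1/2}$. Hence $\Pi(n)\kappa$, restricted to the range of $\Pi(n)$, is the identity up to $O(h^{1/2})$. We take for $\widetilde\phi$ the preimage of $\Pi(n)\phi$.

(iii) Let $\varphi_n$ be the function $\exp(-\mu\sqrt n(y-y_j)^2/2)$, cut off near $y_j$ and normalized. Since $\mu^2=\frac i2b''(y_j)$ and $b\in C^2$, we have $\|(L_n-inc-\mu\sqrt n)\varphi_n\|=o(\sqrt n)$. By \eqref{eq:annulus}, on the contour of \eqref{eq:U},
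\[
(\lambda-L_n+inc)^{-1}\varphi_n=(\lambda-\mu\sqrt n)^{-1}\varphi_n+o(n^{-1/2}).
\]
Therefore $\Pi(n)\varphi_n=\varphi_n+o(1)$.

(iv) Let $h:=k^{-1/2}$. For complex $n$ in the disk,
\[
k^{-1}(L_n-inc)=P(h)-ic+i\,\frac{n-k}k\,(b-c),\qquad\Big|\frac{n-k}k\Big|\leq h^{1/2}.
\]
By the second estimate of Proposition \ref{prop:agmon} and a Neumann series, $(\lambda-L_n+inc)^{-1}$ is holomorphic in $n$ and $O(k^{-1/2})$ for $\lambda\in\mathscr C(\mu\sqrt k,r\sqrt k)$. We use this fixed contour in \eqref{eq:U}. For integer $n$, the result is $U(t,n)$, by \eqref{eq:annulus} with $\eps=r/2$.
\end{proof}

\begin{proposition}[Decay away from the clusters]\label{prop:rem}
Let $K>0$ differ from $\Re\mu$ for every cluster. Let $\Pi_K(n)$ be the sum of the projectors $\Pi(n)$ over the finitely many clusters with $\Re\mu<K$. For $n$ large and $t\geq T/2$,
\[
\|e^{-tL_n}(1-\Pi_K(n))\|\leq C\sqrt n\,e^{-K\sqrt n\,t}.
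\]
\end{proposition}

\begin{proof}
The numerical range of $L_n$ lies in $\{\Re\lambda\geq0,\ |\Im\lambda|\leq n\|b\|_\infty\}$. Thus $e^{-tL_n}$ is the Cauchy integral of $e^{-t\lambda}(\lambda-L_n)^{-1}$ over the boundary of $\{\Re\lambda\geq-1,\ |\Im\lambda|\leq n\|b\|_\infty+n\}$. Move the vertical side to $\Re\lambda=K\sqrt n$. By Proposition \ref{prop:res}, the residues add up to $e^{-tL_n}\Pi_K(n)$, and the resolvent is $O(n^{-1/2})$ on the new vertical side, whose length is $O(n)$. On the horizontal sides, the norm of the resolvent is at most $1/n$.
\end{proof}

\subsection{Propagation of the packets}

For a given cluster, define $\mathcal U(t)$ on $L^2(\Omega)$ by $(\mathcal U(t)g)_n:=U(t,n)g_n$. The \emph{packet} generated by $g$ is the free solution
\begin{equation}\label{eq:packet}
\big(S(t)\,\mathcal U(0)g\big)(x,y)=\big(\mathcal U(t)g\big)(x-ct,y).
\end{equation}
The next result says that it travels with velocity $c$, up to errors which are negligible on the scale $e^{-\sqrt n}$.

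\begin{proposition}[Pseudo-locality]\label{prop:loc}
Let $\theta,\widetilde\theta$ be cutoffs on $\T$ with disjoint supports. For all $t\geq0$, $k,l\in\Z$ and $\phi\in L^2(I)$,
\[
\big\|\big(\widetilde\theta\,\mathcal U(t)(\theta e^{ilx}\phi)\big)_k\big\|\leq Ce^{-(|k|+|l|)^{3/5}/C}\|\phi\| .
\]
\end{proposition}

\begin{proof}
We must bound the operator $A_{kl}:=\sum_n\widetilde\theta_{k-n}U(t,n)\theta_{n-l}$. By \eqref{eq:gevrey}, $\|A_{kl}\|\leq Ce^{-|k-l|^{9/10}/C}$. This settles the case $|k-l|\geq|k|/2$, so we may assume that $|l|\leq2|k|$ and that $|k|$ is large. If $k<0$, the result follows from \eqref{eq:gevrey}, since $U(t,n)=0$ for $n<0$.

Let $k>0$, $R:=k^{3/4}$ and $N:=\lfloor k^{3/5}\rfloor$. Let $Q$ be the Taylor polynomial at $k$, of degree $N-1$, of the function given by Proposition \ref{prop:U} (iv). Then
\[
\|U(t,n)-Q(n)\|\leq C\big(2|n-k|/R\big)^N\qquad\text{for all }n\in\Z .
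\]
For $|n-k|\leq R/2$, this follows from Cauchy's inequalities. For the other $n$, the right-hand side bounds $U(t,n)$ and $Q(n)$ separately. Now $Q(-i\partial_x)$ is a differential operator, so $\widetilde\theta\,Q(-i\partial_x)\,\theta=0$. We may therefore replace $U$ by $U-Q$ in $A_{kl}$, and
\[
\|A_{kl}\|\leq C(2/R)^N\sum_{n\in\Z}|n|^Ne^{-|n|^{9/10}/C}\leq\big(CN^{10/9}/R\big)^N\leq e^{-N},
\]
because $N^{10/9}\leq k^{2/3}=o(R)$.
\end{proof}

\section{Moving a source into the control region}\label{sec:side}

Let
\[
\mathcal R:=\Big\{\int_0^TS(T-t)\mathbf 1_\omega f(t)\,dt\ :\ f\in L^2((0,T)\times\Omega)\Big\}.
\]
This vector space is invariant under complex conjugation. Null controllability in time $T$ means that $S(T)u_0\in\mathcal R$ for all $u_0$.

\begin{definition}
A function $F\in L^2(\R\times\Omega)$, supported in a compact subinterval of $0<t<T$, is \emph{removable} if $\int_0^TS(T-t)F(t)\,dt\in\mathcal R$.
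\end{definition}

If $u(t)=S(t)u_0$, and $\chi$ is a cutoff in $(0,T)$ with $\int\chi=1$, then $\int_0^TS(T-t)\chi(t)u(t)\,dt=S(T)u_0$. Hence
\begin{equation}\label{eq:reduce}
\chi u\text{ is removable}\quad\Longleftrightarrow\quad S(T)u_0\in\mathcal R .
\end{equation}

\subsection{The Cauchy problem in the vertical variable}

For $\zeta=(\sigma,n)$ and $y,y'\in\overline I$, set
\[
m(\zeta;y,y'):=\frac1{\sqrt2}\left|\int_{y'}^y\sqrt{|\sigma+nb(s)|}\,ds\right| .
\]
Writing $\sigma+nb=n(b-c_j)+(\sigma+nc_j)$, we obtain the link with the Agmon weights:
\begin{equation}\label{eq:md}
m(\zeta;y,y')\leq\sqrt{|n|}\,\big(d_j(y)+d_j(y')\big)+|I|\,|\sigma+nc_j|^{1/2}.
\end{equation}
Let $G(\zeta;y,y')$ be the solution of
\[
\partial_y^2G=i(\sigma+nb(y))G,\qquad G|_{y=y'}=0,\qquad\partial_yG|_{y=y'}=1 .
\]

\begin{lemma}\label{lem:G}
For every $\eps>0$, we have $|G|+|\partial_yG|\leq C_\eps\exp\big(m(\zeta;y,y')+\eps|\zeta|^{1/2}\big)$.
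\end{lemma}

\begin{proof}
We may assume that $R:=|\zeta|\geq1$. The real function $p:=(\sigma+nb)/R$ is bounded in $C^1$, uniformly in $\zeta$. Let $\varrho:=(p^2+\eps^4)^{1/4}$ and $\mathcal E:=|G'|^2+R\varrho^2|G|^2$, where primes denote derivatives in $y$. Then
\[
\mathcal E'=2R\,\Re\big((\varrho^2+ip)G\overline{G'}\big)+2R\varrho\varrho'|G|^2 .
\]
We have $|\varrho^2+ip|\leq\sqrt2\varrho^2$, $2\sqrt R\varrho|G||G'|\leq\mathcal E$ and $|\varrho'|\leq C_\eps\varrho$. Thus $|\mathcal E'|\leq(\sqrt{2R}\,\varrho+C_\eps)\mathcal E$. Since $\varrho\leq|p|^{1/2}+\eps$, Grönwall's lemma gives $\mathcal E^{1/2}\leq C_\eps\exp(m+\eps|I|\sqrt R)$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A criterion for removability}

\begin{proposition}\label{prop:side}
Let $\mathcal K\subset(0,T)\times\T$ be compact. Let $y^\circ\in I$ be such that $(x,y^\circ)\in\omega$ whenever $(t,x)\in\mathcal K$. Suppose that $F$ is supported in $\mathcal K\times\overline I$ and that $F\in\mathcal H(p)$, where $p=m(\zeta;y,y^\circ)+3\eps|\zeta|^{1/2}$ for some $\eps>0$. Then $F$ is removable.
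\end{proposition}

\begin{proof}
Choose $\delta>0$ such that $\{x\}\times[y^\circ-\delta,y^\circ+\delta]\subset\omega$ for $(t,x)\in\mathcal K$, and such that $m(\zeta;y,y^\circ)\leq\eps|\zeta|^{1/2}$ for $|y-y^\circ|\leq\delta$. Define $w_-$ for $y\leq y^\circ+\delta$, and $w_+$ for $y\geq y^\circ-\delta$, by
\begin{equation}\label{eq:w}
\widehat w_\pm(\zeta,y):=-\int_{\ell_\pm}^yG(\zeta;y,y')\widehat F(\zeta,y')\,dy' .
\end{equation}
In these integrals, $m(\zeta;y,y')\leq m(\zeta;y',y^\circ)+\eps|\zeta|^{1/2}$. By Lemma \ref{lem:G},
\[
|\widehat w_\pm(\zeta,y)|+|\partial_y\widehat w_\pm(\zeta,y)|\leq Ce^{-\eps|\zeta|^{1/2}}\|e^{p(\zeta,\cdot)}\widehat F(\zeta,\cdot)\| .
\]
Set $\mathscr P:=\partial_t+b\partial_x-\partial_y^2$. It follows that $w_\pm$, their first derivatives and $\partial_y^2w_\pm$ are in $L^2$. Moreover, $\mathscr Pw_\pm=F$, and $w_\pm=0$ at $y=\ell_\pm$.

We claim that $w_\pm$ vanish for $(t,x)\notin\mathcal K$. Solving the equation for $G$ by iteration gives $G=\sum_{k\geq0}G_k$, where $G_k$ is a polynomial in $\zeta$ and $|G_k|\leq C(C|\zeta|)^k/(2k+1)!$. In particular, $\sum_k|G_k|\leq Ce^{C|\zeta|^{1/2}}$. Let $\chi(t,x)$ be a cutoff supported outside $\mathcal K$. We compute $\iint w_\pm\chi\,dt\,dx$ from \eqref{eq:w} by Plancherel's formula. By \eqref{eq:gevrey}, we may integrate the series term by term. Each term vanishes, because $G_k$ acts as a differential operator in $(t,x)$. This proves the claim.

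Let $\vartheta(y)$ be smooth, equal to $1$ for $y\leq y^\circ-\delta$ and to $0$ for $y\geq y^\circ+\delta$. The function $w:=\vartheta w_-+(1-\vartheta)w_+$ satisfies the Dirichlet conditions, vanishes near $t=0$ and $t=T$, and solves
\[
\mathscr Pw=F-f,\qquad f:=2\vartheta'\partial_y(w_--w_+)+\vartheta''(w_--w_+).
\]
Here $f\in L^2$ is supported in $(0,T)\times\omega$. Duhamel's formula, applied to each Fourier mode, gives $\int_0^TS(T-t)(F-f)(t)\,dt=w(T)=0$.
\end{proof}

\begin{corollary}\label{cor:smooth}
Assume \eqref{eq:H}. There is $K_0>0$ such that every $F\in\mathcal H(K_0|\zeta|^{1/2})$ supported in a compact subinterval of $0<t<T$ is removable.
\end{corollary}

\begin{proof}
Take $K_0$ such that $m\leq(K_0-1)|\zeta|^{1/2}$. By \eqref{eq:H} and compactness, there is a finite partition of unity of $\T$ by cutoffs $\theta$, for each of which $\supp\theta\times\{y^\circ\}\subset\omega$ for some $y^\circ$. By Lemma \ref{lem:mult}, Proposition \ref{prop:side} applies to each $\theta F$.
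\end{proof}

\section{The minimal time}\label{sec:time}

\subsection{The lower bound}\label{sec:lower}

We prove Theorem \ref{thm:main} (i). By duality \cite[Theorem 2.44]{Co}, null controllability in time $T$ is equivalent to the inequality
\begin{equation}\label{eq:obs}
\|v(T)\|_{L^2(\Omega)}^2\leq C\int_0^T\|v(s)\|_{L^2(\omega)}^2\,ds\qquad\text{for all }v(s)=S(s)^*v_0 .
\end{equation}
Let $T<T_*(\overline\omega)$. There are $j$ and $x_0$ such that $s+\tau_j(y)>T$ whenever $s\geq0$ and $(x_0-c_js,y)\in\overline\omega$. By compactness, there are $\eps>0$ and an open arc $X\ni x_0$ such that
\begin{equation}\label{eq:far}
s\in[0,T],\quad x\in X,\quad(x-c_js,y)\in\omega\quad\Longrightarrow\quad\gamma_js+d_j(y)\geq\gamma_jT+4\eps .
\end{equation}

We use Section \ref{sec:packets} for the profile $-b$ and the first cluster of the well $y_j$, so that $\Re\mu=\gamma_j$. Take $\delta$ so small that $d_j\leq\eps$ on $\supp\kappa_j$, and let $\varphi_k$ be given by Proposition \ref{prop:U} (iii). Let $\theta$ be a cutoff supported in $X$ with non-zero mean $\theta_0$. For $k$ large, set
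\[
g:=\theta(x)e^{ikx}\varphi_k(y),\qquad v(s,x,y):=\big(\mathcal U(s)g\big)(x+c_js,y).
\]
By \eqref{eq:packet}, $v$ solves the adjoint equation. Since $\Pi(k)=U(-T,k)U(T,k)$, Proposition \ref{prop:U} (i), with $\Phi=0$, and (iii) give
\begin{equation}\label{eq:big}
\|U(T,k)\varphi_k\|\geq C^{-1}e^{-\sqrt k(\gamma_jT+\eps)} .
\end{equation}
The $k$-th Fourier coefficient of $v(T)$ has norm $|\theta_0|\,\|U(T,k)\varphi_k\|$. So $\|v(T)\|_{L^2(\Omega)}$ satisfies the same lower bound.

Fix $s\in[0,T]$ and split $\omega$ into two parts. Where $x+c_js\notin X$, the norm of $v(s)$ is $O(e^{-k^{3/5}/C})$. This follows from Proposition \ref{prop:loc}, with $\widetilde\theta=1$ outside $X$. Where $x+c_js\in X$, we have $d_j(y)\geq\gamma_j(T-s)+4\eps$ by \eqref{eq:far}. By Proposition \ref{prop:U} (i) with $\Phi=d_j$, the norm of $v(s)$ on this part is at most
\[
C\sum_{n\geq n_0}|\theta_{n-k}|\,e^{-\sqrt n(\gamma_jT+2\eps)}\leq Ce^{-\sqrt k(\gamma_jT+2\eps)} .
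\]
Here we used $\sqrt k\leq\sqrt n+|n-k|^{1/2}$ and \eqref{eq:gevrey}. Letting $k\to\infty$ contradicts \eqref{eq:obs}.\qed

\subsection{The upper bound}

We prove Theorem \ref{thm:main} (ii). Assume \eqref{eq:H} and $T>T_*(\omega)$, and let $u_0\in L^2(\Omega)$. We must show that $S(T)u_0\in\mathcal R$. The equation is linear and has real coefficients, so we may assume that $u_{0,n}=0$ for $n<0$.

\subsubsection{Choice of the control windows}

Fix $j$ and $x\in\T$. Apply \eqref{eq:Tstar} at the point $x+c_jT$, and set $t=T-s$. This gives $y^\circ$ and $t\in(\tau_j(y^\circ),T]$ with $(x+c_jt,y^\circ)\in\omega$. Since $\omega$ is open, the same $y^\circ$ works for nearby $x$ and $t$.

By compactness, for each $j$ there is a finite partition of unity of $\T$ by cutoffs $\theta$ with the following property. To each $\theta$ are attached a level $y^\circ$, a cutoff $\underline\theta$ equal to $1$ near $\supp\theta$, and a cutoff $\chi$ in $(0,T)$ with $\int\chi=1$, such that
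\begin{gather}
(x+c_jt,y^\circ)\in\omega\qquad\text{for }x\in\supp\underline\theta,\ t\in\supp\chi,\label{eq:win1}\\
\gamma_jt\geq d_j(y^\circ)+4\eps\qquad\text{for }t\in\supp\chi .\label{eq:win2}
\end{gather}
The number $\eps>0$ can be taken the same for all of these finitely many windows. We then choose $\delta$ so small that $d_j\leq\eps$ on $\supp\kappa_j$ for all $j$.

\subsubsection{The remainder}

Let $K$ be as in Proposition \ref{prop:rem}, and let $n_1$ be large in terms of $K$ and $\delta$. Define $\psi\in L^2(\Omega)$ by $\psi_n:=(1-\Pi_K(n))u_{0,n}$ for $n\geq n_1$, and $\psi_n:=u_{0,n}$ for $n<n_1$.

\begin{lemma}\label{lem:rem}
If $K$ is large enough, then $S(T)\psi\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $\chi_0$ be a cutoff in $(T/2,T)$ with $\int\chi_0=1$, and let $F(t):=\chi_0(t)S(t)\psi$. The numerical range of $L_n$ shows that $\|e^{-tL_n}\|\leq e^{n\|b\|_\infty|\Im t|}$ for $\Re t>0$ and $n\geq0$. Cauchy's inequalities on circles of radius $\frac T4\frac k{k+n}$ then give
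\[
\|\partial_t^ke^{-tL_n}\|\leq(C_0(k+n))^k,\qquad t\in[T/2,T],\ k\geq1 .
\]
By Lemma \ref{lem:time}, there is $C_1$, independent of $K$, such that
\[
\|\widehat F(\sigma,n,\cdot)\|\leq Ce^{-|\sigma|^{9/10}/C}\|\psi_n\|\qquad\text{for }|\sigma|\geq C_1(n+1).
\]
For the other $\sigma$, we have $|\zeta|\leq(C_1+1)(n+1)$. There, Proposition \ref{prop:rem} gives
\[
\|\widehat F(\sigma,n,\cdot)\|\leq C\sqrt{n+1}\,e^{-KT\sqrt n/2}\|u_{0,n}\| ,
\]
the modes $n<n_1$ being absorbed in the constant. If $KT/2>K_0\sqrt{C_1+1}$, these two bounds show that $F\in\mathcal H(K_0|\zeta|^{1/2})$. We conclude by Corollary \ref{cor:smooth} and \eqref{eq:reduce}.
\end{proof}

\subsubsection{The packets}

We apply Proposition \ref{prop:U} (ii) to each $u_{0,n}$, $n\geq n_1$, and to each cluster with $\Re\mu<K$. We then insert the partitions of unity. This writes $u_0-\psi$ as a finite sum of terms
\begin{equation}\label{eq:term}
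\mathcal U(0)g,\qquad g=\theta(x)\kappa_j(y)\widetilde g,\quad\widetilde g\in L^2(\Omega).
\end{equation}
Here $\mathcal U$ belongs to a cluster $(c,\mu)$, $j\in\mathcal J(c,\mu)$, and $\theta$ is one of the cutoffs chosen for the well $y_j$. In particular, $c=c_j$ and $\Re\mu\geq\gamma_j$. The next lemma therefore completes the proof of Theorem \ref{thm:main}.

\begin{lemma}
For each term \eqref{eq:term}, we have $S(T)\,\mathcal U(0)g\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $y^\circ,\underline\theta,\chi$ be attached to $\theta$, and let $F(t):=\chi(t)S(t)\,\mathcal U(0)g$. By \eqref{eq:reduce}, it suffices to show that $F$ is removable. By Proposition \ref{prop:U} (i) and \eqref{eq:win2}, for $t\in\supp\chi$ and $k\geq0$,
\[
\big\|e^{\sqrt n\,d_j}\partial_t^kU(t,n)g_n\big\|\leq C\big((|\mu|+r)\sqrt n\big)^ke^{-\sqrt n(d_j(y^\circ)+2\eps)}\|g_n\| .
\]
By \eqref{eq:packet}, $\widehat F(\sigma,n,\cdot)$ is, up to a constant, the Fourier transform of $t\mapsto\chi(t)U(t,n)g_n$ at $\sigma+nc$. Lemma \ref{lem:time}, with $\Lambda=\sqrt n$, yields
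\[
\big\|e^{\sqrt n(d_j+d_j(y^\circ)+\eps)}\widehat F(\sigma,n,\cdot)\big\|\leq Ce^{-\eps\sqrt n}\|g_n\|\times
\begin{cases}1&\text{if }|\sigma+nc|\leq C_1\sqrt n,\\ e^{-|\sigma+nc|^{9/10}/C}&\text{otherwise.}\end{cases}
\]
In the first case, $|\sigma+nc|^{1/2}=O(n^{1/4})$. Therefore, for every $M>0$,
\begin{equation}\label{eq:pM}
F\in\mathcal H(p_M),\qquad p_M:=\sqrt{|n|}\,\big(d_j(y)+d_j(y^\circ)+\eps\big)+M|\sigma+nc|^{1/2}.
\end{equation}
Write $F=F_1+F_2$, with $F_1:=\underline\theta(x-ct)F$. Since $F$ has compact support in $t$, Lemma \ref{lem:mult} shows that $F_1$ and $F_2$ also satisfy \eqref{eq:pM}.

We have $|\zeta|^{1/2}\leq C(|n|^{1/2}+|\sigma+nc|^{1/2})$. Hence, by \eqref{eq:md}, $p_M\geq m(\zeta;y,y^\circ)+\eps'|\zeta|^{1/2}$ for $M$ large and some $\eps'>0$. In view of \eqref{eq:win1}, Proposition \ref{prop:side} shows that $F_1$ is removable.

Finally, $F_2(t)$ is a translate in $x$ of $\chi(t)(1-\underline\theta)\,\mathcal U(t)(\theta\kappa_j\widetilde g)$. By Proposition \ref{prop:loc}, its $n$-th Fourier coefficient is $O(e^{-|n|^{3/5}/C})$, uniformly in $t$. Thus $F_2\in\mathcal H(M|n|^{1/2})$ for all $M$. By \eqref{eq:pM}, we also have $F_2\in\mathcal H(M|\sigma+nc|^{1/2})$ for all $M$. The Cauchy--Schwarz inequality gives $F_2\in\mathcal H(K_0|\zeta|^{1/2})$, so $F_2$ is removable by Corollary \ref{cor:smooth}.
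\end{proof}

\subsection{Proof of Theorem \ref{thm:bdry}}

Since $T_\Gamma$ is the same for $b$ and $-b$, we may consider solutions $v(t)=S(t)^*v_0$.

Let $T>T_\Gamma$. Enlarge $I$ slightly beyond the points of $\Gamma$, to an interval $\widetilde I$. Extend $b$ to a $C^2$ function without new critical points. The set $\widetilde\omega:=\T\times(\widetilde I\setminus\overline I)$ satisfies \eqref{eq:H}, and $T_*(\widetilde\omega)=T_\Gamma$. Given $\phi\in L^2(\Omega)$, extended by zero, Theorem \ref{thm:main} provides a solution $u$ on $\T\times\widetilde I$ with $u(0)=\phi$ and $u(T)=0$, whose control is supported in $\widetilde\omega$. By \eqref{eq:obs}, the control can be chosen with norm at most $C\|\phi\|_{L^2(\Omega)}$.

The energy estimate then bounds $u$ and $\partial_yu$ in $L^2$ by $C\|\phi\|_{L^2(\Omega)}$. The same bound follows for the traces of $u$ in $L^2((0,T)\times\T\times\Gamma)$. Integrating the derivative of $\langle u(t),v(T-t)\rangle_{L^2(\Omega)}$ over $(0,T)$, we obtain
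\[
|\langle\phi,v(T)\rangle_{L^2(\Omega)}|\leq\sum_{\ell\in\Gamma}\int_0^T\!\!\int_\T|u(t,x,\ell)|\,|\partial_yv(T-t,x,\ell)|\,dx\,dt .
\]
The choice $\phi=v(T)$ gives \eqref{eq:bobs}.

Now let $T<T_\Gamma$. There are $j$, $\eps>0$ and a neighborhood $\mathcal N$ of $\Gamma$ in $\overline I$ on which $d_j\geq\gamma_jT+4\eps$. With the notation of \S\ref{sec:lower}, take $v:=e^{ik(x+c_jt)}U(t,k)\varphi_k$. By Proposition \ref{prop:U} (i), $v$ and $\partial_tv$ are $O(ke^{-\sqrt k(\gamma_jT+2\eps)})$ in $L^2(\mathcal N)$, uniformly in $t\in[0,T]$ and $x$. By the equation, so is $\partial_y^2v$. By the Sobolev embedding, so is $\partial_yv$ on $\Gamma$. Together with \eqref{eq:big}, this contradicts \eqref{eq:bobs} as $k\to\infty$.\qed

\appendix

\section{Two lemmas on Gevrey cutoffs}

\begin{lemma}\label{lem:mult}
If $|p(\zeta,y)-p(\zeta',y)|\leq C|\zeta-\zeta'|^{1/2}$ for all $\zeta,\zeta',y$, then $\mathcal H(p)$ is stable under multiplication by cutoffs in $(t,x)$.
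\end{lemma}

\begin{proof}
The function $e^p|\widehat{\chi F}|$ is bounded by a constant times the convolution in $\zeta$ of $e^p|\widehat F|$ with $e^{C|\zeta|^{1/2}}|\widehat\chi|$. The latter function is integrable by \eqref{eq:gevrey}, and Young's inequality applies.
\end{proof}

\begin{lemma}\label{lem:time}
Let $\chi$ be a cutoff on $\R$ and let $C_0>0$. There are $C,C_1>0$, depending only on $\chi$ and $C_0$, with the following property. Let $B>0$ and $\Lambda\geq1$. Let $v$ be a smooth function with values in $L^2(I)$ such that $\|v^{(k)}\|\leq B(C_0(k+\Lambda))^k$ on $\supp\chi$ for all $k\geq0$. Then $\|\widehat{\chi v}(\sigma)\|\leq CB$ for all $\sigma$, and
\[
\|\widehat{\chi v}(\sigma)\|\leq CBe^{-|\sigma|^{9/10}/C}\qquad\text{for }|\sigma|\geq C_1\Lambda .
\]
\end{lemma}

\begin{proof}
Leibniz's formula gives $\|(\chi v)^{(k)}\|\leq CB\big(C_2(k^{10/9}+\Lambda)\big)^k$. The same bound holds for $|\sigma|^k\|\widehat{\chi v}(\sigma)\|$, and $k=0$ gives the first claim. Let $C_1:=2eC_2$. For $|\sigma|\geq C_1\Lambda$, take $k:=\lfloor(|\sigma|/C_1)^{9/10}\rfloor$. Then $C_2(k^{10/9}+\Lambda)\leq|\sigma|/e$, so that $\|\widehat{\chi v}(\sigma)\|\leq CBe^{-k}$.
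\end{proof}

\end{document}
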